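\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The distance from a rational number to a Cantor set]
{On the distance from a rational number to a Cantor set: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schleischitz proved that a fraction $p/q$ outside a monic rational Cantor set
of dimension $\Delta$ stays at distance more than $e^{-\rho q^{\Delta}}$ from
the set. His proof combines an intrinsic Dirichlet theorem with the geometry of
numbers. We give a direct proof that uses neither. Pulling $p/q$ back by the
defining maps keeps its denominator and increases its distance to the set, so
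the resulting fractions are distinct, and it remains to count them. The
argument gives the original explicit constants for missing digit sets, needs no
open set condition, and extends to higher dimension. We add a short proof of his
theorem on uniform extrinsic approximation.
\end{abstract}

\maketitle

{\footnotesize Math Subject Classification 2020: 11J04, 11J13, 28A80}

\section{Mahler's question on extrinsic approximation}

\subsection{Background and notation}

Among the problems that K.~Mahler~\cite{mahler} published in 1984 is the
following: how close can a point of the middle third Cantor set be to a rational
number that does not belong to the set? This is now called \emph{extrinsic}
approximation, while \emph{intrinsic} approximation uses the rationals in the
set. The question makes sense for all the sets of the next definition.
Throughout, $\Vert\cdot\Vert$ is either the maximum norm or the Euclidean norm
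on $\mathbb{R}^{d}$.

\begin{definition}[IFS, Cantor set]
An \emph{iterated function system} (IFS) consists of maps
$f_{1},\ldots,f_{J}:\mathbb{R}^{d}\to\mathbb{R}^{d}$ with a common Lipschitz
constant $\tau\in(0,1)$. Its attractor is the unique non-empty compact set $C$
with $C=\bigcup_{j}f_{j}(C)$, see~\cite{hutchinson}. We call $C$ a \emph{Cantor
set} if it has more than one point, and a \emph{similarity Cantor set} if in
addition all $f_{j}$ are similarities. The \emph{open set condition} (OSC)
requires a non-empty bounded open set $O$ whose images $f_{j}(O)$ are disjoint
subsets of $O$.
\end{definition}

\begin{definition}[Monic and missing digit sets]
A Cantor set $C\subseteq\mathbb{R}$ is \emph{monic} if
\[
f_{j}(y)=\frac{\pm y+r_{j}}{q_{j}},\qquad r_{j},q_{j}\in\mathbb{Z},\quad q_{j}\geq 2,
\]
where the sign may depend on $j$. We then put $b=\max_{j}q_{j}$. For $b\geq 3$
and $W\subsetneq\{0,\ldots,b-1\}$ with $|W|\geq 2$, the maps $y\mapsto (y+w)/b$,
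$w\in W$, define the \emph{missing digit set} $C_{b,W}$.
\end{definition}

We write $\Delta$ for the Hausdorff dimension of $C$, which equals
$\log|W|/\log b$ for $C_{b,W}$. For $r>0$, let $N(r)$ be the largest number of
points of $C$ whose mutual distances all exceed $r$. Denominators are always
positive.

An \emph{address} of $\xi\in C$ is a sequence $(j_{n})_{n\geq 1}$ with
$\xi\in f_{j_{1}}\circ\cdots\circ f_{j_{n}}(C)$ for all $n$. Every point of $C$
has one. Suppose the $f_{j}$ are similarities with smallest ratio $\kappa$, and
let $0<t\leq 1$. If we follow an address of $\xi$ until the ratio is at most $t$
for the first time, we obtain a composition $h$ of maps $f_{j}$ such that
\begin{equation}\label{eq:stop}
\xi\in h(C)\subseteq C,\qquad \kappa t<\operatorname{ratio}(h)\leq t.
\end{equation}

\subsection{Earlier results}\label{earlier}

Broderick, Fishman and Reich~\cite{bfr} found an intrinsic analogue of
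Dirichlet's theorem for missing digit sets. Fishman and
Simmons~\cite[Theorem~2.1]{fs} extended it to rational systems on the line. In
the monic case their result reads as follows.

\begin{theorem}[Fishman, Simmons (2014)]\label{dirichlet}
For a monic Cantor set $C$ with OSC there is a constant $K$ such that, whenever
$\xi\in C$ and $Q\geq b$, some $p/q\in C$ with $q\leq Q$ satisfies
$|\xi-p/q|\leq Kq^{-1}(\log Q)^{-1/\Delta}$.
\end{theorem}

The same authors showed in~\cite{fs2} that good extrinsic approximations exist.
Schleischitz~\cite[Theorem~3.4]{sch} obtained a limit on how good they can be.
This is the distance bound announced in the abstract of~\cite{sch}, and it is
the subject of the present note. He approximates an irrational $\xi\in C$ by a
rational number in $C$, using Theorem~\ref{dirichlet} or its explicit version
from~\cite{bfr}. Minkowski's second theorem, in parametric form, then keeps the
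rationals outside $C$ away from $\xi$, and a density argument deals with
rational $\xi$. The main input is Theorem~\ref{dirichlet}. Its proof uses the
Ahlfors regularity of $C$, constructs approximants with eventually periodic
addresses, and estimates their denominators and errors. We know of no other
proof of the distance bound.

Our proof does not use Theorem~\ref{dirichlet} and constructs no rational point
of $C$. Several of its ingredients have appeared before. The pigeonhole
principle is applied to the shifts of a point of $C$ in~\cite{bfr,fs}. Rationals
\emph{inside} $C$ are pulled back with bounded denominator
in~\cite[Lemma~4.2]{fs}, and the resulting points are counted, to bound period
lengths, in~\cite[Theorem~4.3]{sch} and~\cite{klw}. For $C_{b,W}$, Schleischitz
notes that periodicity of the base $b$ expansion leads to the weaker bound
$b^{-cq}$. For the middle third set, the scaling of distances under
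multiplication by $3$ is recorded in~\cite[Proposition~3.1]{gilson}. What we add
is to pull back a rational number \emph{outside} $C$ together with its nearest
point in $C$. Such an orbit can never repeat, and so the count that bounds
periods also bounds distances.

\section{The distance bound}

\begin{theorem}\label{main}
Let $C$ be a monic Cantor set of Hausdorff dimension $\Delta$. There is
$\rho=\rho(C)$ such that every $p/q\in\mathbb{Q}\setminus C$ satisfies
\begin{equation}\label{eq:general}
\dist(p/q,C)>e^{-\rho q^{\Delta}}.
\end{equation}
If $C=C_{b,W}$, then every $p/q\in\mathbb{Q}\setminus C$ satisfies
\begin{equation}\label{eq:digit}
\dist(p/q,C)>\frac{b^{-(2b)^{\Delta}q^{\Delta}}}{2q}.
\end{equation}
Consequently, for $\xi\in C_{b,W}$ and $\delta>(2b)^{\Delta}$, only finitely
many $p/q\notin C_{b,W}$ satisfy $|\xi-p/q|\leq b^{-\delta q^{\Delta}}$.
\end{theorem}

This is \cite[Theorem~3.4]{sch} with the hypothesis OSC removed. It is remarked
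there that OSC can be dropped if one accepts a possibly larger exponent, and we
see that no such loss occurs. Attractors consisting of one point must be
excluded, as in our definition, since \eqref{eq:general} is false for them.

The proof is in Section~\ref{proofmain}. The only result it quotes is the mass
distribution principle, and \eqref{eq:digit} does not need even that.

\section{Related results}\label{related}

Nothing in this section is needed for Theorem~\ref{main}. We put
$D=\log J/\log(1/\tau)$.

\subsection{Higher dimension}

Problem~2 of~\cite{sch} asks for distance bounds for non-monic sets and for sets
in $\mathbb{R}^{d}$. In both cases the intrinsic Dirichlet theorems are too weak
for the method used there. Our argument applies in any dimension, provided the
inverse maps have integral linear parts.

\begin{theorem}\label{higher}
Let $C\subseteq\mathbb{R}^{d}$ be a Cantor set whose maps are invertible, with
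$f_{j}^{-1}(y)=M_{j}y+v_{j}$ for some $M_{j}\in\mathbb{Z}^{d\times d}$ and
$v_{j}\in\mathbb{Q}^{d}$. Let $\sigma=\Delta$ if all $f_{j}$ are similarities,
and $\sigma=\min\{D,d\}$ otherwise. There is $\rho$, depending only on the IFS,
such that
\[
\dist(p/q,C)>e^{-\rho q^{\sigma}}\qquad\text{for all } p/q\in\mathbb{Q}^{d}\setminus C.
\]
\end{theorem}

This covers the Sierpi\'nski carpet and all unimodular Cantor sets in the sense
of~\cite{sch}. It says nothing about non-monic sets on the line, where pulling
back may enlarge the denominator.

\subsection{Uniform approximation}

Let $E_{Q}$ be the set of all $p/q\in\mathbb{Q}^{d}\setminus C$ with $q\leq Q$.
The other principal result of~\cite{sch} on extrinsic approximation says that
$1/Q$ is the best uniform rate at which $E_{Q}$ approaches the points of $C$.

\begin{theorem}\label{uniform}
Let $C\subseteq\mathbb{R}^{d}$ be a Cantor set.
\begin{enumerate}
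\item[(a)] Suppose that $C$ is a similarity Cantor set with OSC and empty
interior, or that $D<1/2$. Then there is $K$ such that
$\dist(\xi,E_{Q})\leq K/Q$ for all $\xi\in C$ and $Q\geq 1$.
\item[(b)] Suppose that each $f_{j}$ maps $\mathbb{Q}^{d}$ into itself and that
some $f_{j}$ has a rational fixed point. Suppose also that all $f_{j}$ are
injective, or that each point has at most countably many addresses. Let
$\Phi,\Psi:\mathbb{N}\to(0,\infty)$ with $\Phi(Q)\to 0$. Then $C$ has an
uncountable dense subset of points $\xi\notin\mathbb{Q}^{d}$ such that
$\dist(\xi,E_{Q})>\Phi(Q)/Q$ for infinitely many $Q\in\mathbb{N}$, and
$\Vert\xi-p/q\Vert<\Psi(q)$ for infinitely many $p/q\in C\cap\mathbb{Q}^{d}$.
\end{enumerate}
\end{theorem}

Contracting similarities with rational coefficients satisfy the hypotheses
of~(b), and $\Psi(q)=e^{-q}$ gives Liouville vectors. Moreover, a set that
contains no segment in some direction has empty interior. Hence
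Theorem~\ref{uniform} contains Theorems~3.2 and~3.3 of~\cite{sch}. (Our $D$ is
that of \cite[Theorem~4.1]{sch}, which is the one used in the proofs there;
\cite[Theorem~3.1]{sch} prints its reciprocal.) We do not treat the OSC case of
\cite[Theorem~3.1]{sch} for maps that are not similarities.

\section{Proofs}

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}

All the arithmetic is in the following proposition.

\begin{proposition}\label{key}
Let $C$ be a monic Cantor set, $p/q\notin C$ and $N=N(\frac{1}{2q})$. Then
\[
\dist(p/q,C)>\frac{b^{-N}}{4q}.
\]
If all $f_{j}$ are increasing, then $4q$ can be replaced by $2q$.
\end{proposition}

\begin{proof}
We define numbers $x_{n}\in q^{-1}\mathbb{Z}$, each with a nearest point
$\xi_{n}$ in $C$. Start with $x_{0}=p/q$ and any nearest point $\xi_{0}$. Given
$x_{n}$ and $\xi_{n}$, choose $j$ with $\xi_{n}\in f_{j}(C)$ and put
\[
x_{n+1}=f_{j}^{-1}(x_{n}),\qquad \xi_{n+1}=f_{j}^{-1}(\xi_{n}).
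\]
Since $f_{j}^{-1}(y)=\pm(q_{j}y-r_{j})$, we have $x_{n+1}\in q^{-1}\mathbb{Z}$.
Since no point of $f_{j}(C)\subseteq C$ is closer to $x_{n}$ than $\xi_{n}$, no
point of $C$ is closer to $x_{n+1}$ than $\xi_{n+1}$.

The differences $\varepsilon_{n}=x_{n}-\xi_{n}$ satisfy $\varepsilon_{0}\neq 0$
and $\varepsilon_{n+1}=\pm q_{j}\varepsilon_{n}$. Thus
$\dist(x_{n},C)=|\varepsilon_{n}|$ increases strictly, and therefore \emph{the
$x_{n}$ are distinct}. By the definition of $N$ there are $0\leq m<n\leq N$ with
$|\xi_{n}-\xi_{m}|\leq\frac{1}{2q}$. Hence
\[
\frac{1}{2q}\leq |x_{n}-x_{m}|-|\xi_{n}-\xi_{m}|
\leq|\varepsilon_{n}-\varepsilon_{m}|
<2|\varepsilon_{n}|\leq 2b^{N}\dist(p/q,C).
\]
If all $f_{j}$ are increasing, then $\varepsilon_{m}$ and $\varepsilon_{n}$ have
the same sign. In that case $|\varepsilon_{n}-\varepsilon_{m}|<|\varepsilon_{n}|$,
which saves the factor $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for missing digit sets]
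Choose $k$ with $2q\leq b^{k}<2bq$. The set $C_{b,W}$ is covered by $|W|^{k}$
intervals of length $b^{-k}\leq\frac{1}{2q}$, so
\[
N(\tfrac{1}{2q})\leq |W|^{k}=b^{k\Delta}<(2bq)^{\Delta}.
\]
The maps are increasing, and Proposition~\ref{key} gives \eqref{eq:digit}. If
also $|\xi-p/q|\leq b^{-\delta q^{\Delta}}$ with $\xi\in C_{b,W}$, then
$b^{(\delta-(2b)^{\Delta})q^{\Delta}}<2q$. For $\delta>(2b)^{\Delta}$ this
bounds $q$, and hence $p$.
\end{proof}

For general monic sets we need the standard estimate $N(r)\ll r^{-\Delta}$. It
holds without any separation condition, by an argument of Falconer~\cite{falc89}
which we include for completeness. Recall the mass distribution
principle~\cite[Section~4.1]{falcbook}: if a probability measure $\mu$ on $C$
satisfies $\mu(U)\ll(\diam U)^{s}$ for all sets $U$ of small diameter, then
$s\leq\Delta$.

\begin{lemma}[Falconer]\label{count}
For a similarity Cantor set we have $\Delta>0$, and $N(r)\ll r^{-\Delta}$ for
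$0<r\leq 1$.
\end{lemma}

\begin{proof}
Take $N\geq 2$ points of $C$ with mutual distances greater than $r$. Apply
\eqref{eq:stop} to each of them with $t=r/(2\diam C)<1$. We get similarities
$h_{1},\ldots,h_{N}$ with ratios between $\lambda=\kappa t$ and $t$. The compact
sets $h_{i}(C)\subseteq C$ have diameter at most $r/2$, so they are disjoint, say
at mutual distance at least $g>0$. The $N^{n}$ sets
$h_{i_{1}}\circ\cdots\circ h_{i_{n}}(C)$ are then at mutual distance at least
$g\lambda^{n}$. Let $\mu$ be the probability measure that gives each of them
mass $N^{-n}$, and define $s>0$ by $N=\lambda^{-s}$. If
$g\lambda^{n+1}\leq\diam U<g\lambda^{n}$, then
$\mu(U)\leq\lambda^{ns}\ll(\diam U)^{s}$. Hence $0<s\leq\Delta$, and
$N\leq\lambda^{-\Delta}=(2\diam C/\kappa)^{\Delta}r^{-\Delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in general]
By Proposition~\ref{key} and Lemma~\ref{count},
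\[
-\log\dist(p/q,C)<N(\tfrac{1}{2q})\log b+\log(4q)\ll q^{\Delta}.\qedhere
\]
\end{proof}

\subsection{Proofs for Section~\ref{related}}

An affine map need not preserve nearest points, so we now choose them afresh at
each step.

\begin{proof}[Proof of Theorem~\ref{higher}]
After multiplying $p$ and $q$ by a common denominator of the $v_{j}$, which only
affects $\rho$, we may assume that every $f_{j}^{-1}$ maps
$q^{-1}\mathbb{Z}^{d}$ into itself. Let $B>1$ be the largest operator norm of
the $M_{j}$, and let $x_{0}=p/q$. Given $x_{n}$, choose $j$ with
$\dist(x_{n},C)=\dist(x_{n},f_{j}(C))$ and put $x_{n+1}=f_{j}^{-1}(x_{n})$. Then
\[
\tau^{-1}\dist(x_{n},C)\leq\dist(x_{n+1},C)\leq B\dist(x_{n},C).
\]
So the $x_{n}$ are distinct points of $q^{-1}\mathbb{Z}^{d}$. Let $\xi_{n}\in C$
be nearest to $x_{n}$, and let $N=N(\frac{1}{2q})$. There are $0\leq m<n\leq N$
with $\Vert\xi_{n}-\xi_{m}\Vert\leq\frac{1}{2q}$, whence
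\[
\frac{1}{q}\leq\Vert x_{n}-x_{m}\Vert<\frac{1}{2q}+2B^{N}\dist(p/q,C).
\]
It remains to check that $N(r)\ll r^{-\sigma}$ for $r\leq 1$, with $\sigma>0$.
For similarities this is Lemma~\ref{count}. In general $N(r)\ll r^{-d}$ because
$C$ is bounded, and $N(r)\ll r^{-D}$ because for every $k$ the set $C$ is covered
by $J^{k}$ sets of diameter at most $\tau^{k}\diam C$. Finally $D>0$, since
$J\geq 2$.
\end{proof}

The first case of Theorem~\ref{uniform}(a) rests on the familiar porosity of
self-similar sets; porosity along lines was linked to extrinsic approximation
in~\cite{fs2}. In the case $D<1/2$ we follow~\cite{sch}. Part~(b) adapts the
classical category argument for Liouville numbers~\cite[Chapter~2]{oxtoby},
in place of the construction with continued fractions in~\cite{sch}.

\begin{proof}[Proof of Theorem~\ref{uniform}]
(a) For bounded $Q$, any fixed integer vector outside $C$ will do. So we may
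assume that $Q$ is a large integer.

In the first case, let $O$ be the open set from OSC, so that
$C\subseteq\overline{O}$. The open set $V=O\setminus C$ is non-empty, and we fix
a ball $Y\subseteq V$ of radius $a>0$. The set $f_{j}(V)\subseteq O$ misses
$f_{j}(C)$ by injectivity. For $i\neq j$ it misses
$f_{i}(C)\subseteq\overline{f_{i}(O)}$, since it is open and disjoint from
$f_{i}(O)$. Thus $f_{j}(V)\subseteq V$ for all $j$. Apply \eqref{eq:stop} to
$\xi$ with $t=d/(\kappa aQ)$. Then $h(Y)\subseteq V$ is a ball of radius greater
than $d/Q$, so it contains a point of $Q^{-1}\mathbb{Z}^{d}$. This point lies in
$E_{Q}$, and its distance from $\xi$ is at most $t\diam(Y\cup C)\ll 1/Q$.

Now let $D<1/2$. For each prime $\ell\in(Q/2,Q]$ choose $p\in\mathbb{Z}^{d}$
with $\Vert\xi-p/\ell\Vert\leq d/\ell$ and with first coordinate not divisible
by $\ell$. By the prime number theorem this gives $\gg Q/\log Q$ points, and
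their mutual distances exceed $Q^{-2}$. At most $N(Q^{-2})\ll Q^{2D}$ of them lie
in $C$, by the covering in the previous proof. So one of them lies in $E_{Q}$.

(b) The images of the rational fixed point under compositions of the $f_{j}$ are
rational and dense in $C$. Moreover $C$ has no isolated point $\xi$. Otherwise
$h(C)=\{\xi\}$ for some $h=f_{j_{1}}\circ\cdots\circ f_{j_{n}}$. Then $h$ would
not be injective, and every sequence beginning with $j_{1},\ldots,j_{n}$ would
be an address of $\xi$, so both alternative hypotheses would fail.

Enumerate $C\cap\mathbb{Q}^{d}$ without repetition as
$\theta_{1},\theta_{2},\ldots$, with least denominators $s_{1},s_{2},\ldots$.
The sets
\[
U_{n}=\bigcup_{Q\geq n}\Big\{\xi\in C:\dist(\xi,E_{Q})>\frac{\Phi(Q)}{Q}\Big\},
\qquad
V_{n}=\bigcup_{k\geq n}\{\xi\in C:\Vert\xi-\theta_{k}\Vert<\Psi(s_{k})\}
\]
are open in $C$. Since $\dist(\theta_{k},E_{Q})\geq 1/(s_{k}Q)$ and
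$\Phi(Q)\to 0$, the set $U_{n}$ contains every $\theta_{k}$. The set $V_{n}$
contains all but finitely many of them. As $C$ has no isolated points, each
$(U_{n}\cap V_{n})\setminus\{\theta_{n}\}$ is open and dense in $C$. By Baire's
theorem the intersection of these sets is dense, and it remains dense after
countably many points are removed. It is therefore uncountable, and its points
have the required properties.
\end{proof}

\end{document}
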